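\documentclass[11pt]{amsart}
\usepackage{amsmath,amsfonts,amssymb,amsthm}
\allowdisplaybreaks

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Lemma}[Theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{Remark}[Theorem]{Remark}

\def\C{\mathbb{C}}
\def\N{\mathbb{N}}
\def\Z{\mathbb{Z}}
\def\Q{\mathbb{Q}}
\def\K{\mathbb{K}}
\def\bH{\mathbb{H}}
\def\1{\mathbf{1}}
\def\uk{\underline{k}}
\def\sl{\mathfrak{sl}}
\def\gl{\mathfrak{gl}}
\def\sH{\mathcal{H}}
\def\sI{\mathcal{I}}
\def\sJ{\mathcal{J}}
\def\sP{\mathcal{P}}
\def\sQ{\mathcal{Q}}
\def\sS{\mathcal{S}}
\def\sU{\mathcal{U}}
\def\E{\mathsf{E}}
\def\F{\mathsf{F}}
\def\G{\mathsf{G}}
\def\T{\mathsf{T}}
\def\Sp{\mathsf{S}}
\def\Me{\mathsf{M}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Ext}{\operatorname{Ext}}
\newcommand{\Cone}{\operatorname{Cone}}
\newcommand{\qbin}[2]{\genfrac{[}{]}{0pt}{}{#1}{#2}}

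\begin{document}
\setcounter{tocdepth}{1}

\title{Triply graded link invariants for pairs of partitions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Cautis defined a triply graded homology of links coloured by partitions. We extend it, in characteristic zero, to links coloured by arbitrary pairs of partitions. This categorifies the HOMFLY invariants attached to a basis of the whole skein of the annulus. For every colouring we show that the Poincar\'e series is a rational function with an explicit denominator, and that there are spectral sequences to the $\sl_N$ homologies. The main step is a finite generation theorem for triply graded homology under full twists on strands with arbitrary labels and orientations.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

The triply graded homology of Khovanov and Rozansky \cite{KR,K} was extended to links coloured by exterior powers in \cite{MSV,WW}. Cautis \cite[Theorem 4.1]{C2} then extended it to arbitrary partitions by inserting infinite twists into cables. Partitions account only for the representations which occur in tensor powers of $\C^N$. Once the dual of $\C^N$ is allowed, the irreducible representations are indexed, for large $N$, by pairs of partitions $(\lambda,\mu)$. The adjoint representation is the first mixed example. The resulting \emph{composite} HOMFLY invariants come from a basis of the full skein of the annulus \cite{HM}, so they determine the HOMFLY polynomials of all satellites.

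In this paper we extend Cautis's theorem to all of these colours and add a finiteness statement to it. To a link $L$ coloured by pairs of partitions we attach a triply graded invariant $\sH(L)$ with the following properties.
\begin{itemize}
\item It is the homology of \cite{C2} when the second partitions are empty (Theorem \ref{thm:main}).
\item After an extension of scalars it is a finitely generated module over a polynomial ring. Its Poincar\'e series is a rational function, with an explicit denominator depending only on the colours (Theorem \ref{thm:main}).
\item It categorifies the composite HOMFLY invariant (Proposition \ref{prop:euler}).
\item It has a spectral sequence to the corresponding $\sl_N$ homology for every $N$ for which the colours define representations (Theorem \ref{thm:ss}).
\end{itemize}
Behind these is a result about ordinary triply graded homology (Theorem \ref{thm:twist}). Twist any bunch of strands of a link $\ell$ times, with no condition on their labels or orientations. Then the sum over $\ell\ge0$ of the homologies is finitely generated over a polynomial ring. In particular the Poincar\'e series eventually satisfy an explicit linear recurrence.

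The difficulty is that the cable for $(\lambda,\mu)$ has strands running in both directions, and twisting these cannot be done inside a braid with a fixed number of strands. Indeed, $\sH(L)$ is unbounded in the Hochschild direction already for the adjoint unknot (Section \ref{sec:example}), so it is not the Hochschild homology of any complex of Soergel bimodules on a fixed number of strands. We proceed instead through $\gl_N$ foams, where a downward strand labelled $l$ can be traded for an upward strand labelled $N-l$. The twist then becomes a braid of total thickness depending on $N$. We show that it is controlled by a set of eigenmaps whose size is independent of $N$ and whose degrees are linear in $N$. Finally, an exact functor recovers triply graded homology from the sequence of all $\gl_N$ complexes and carries these maps along.

We now describe the closest earlier work. Infinite twists were introduced by Rozansky \cite{Roz} and used in \cite{C1} to colour $\sl_N$ homology by any representation, for each fixed $N$. Twists on two antiparallel strands were studied by Krasner \cite{Kr} and Lobb \cite{Lo}. Ballinger and Conners \cite{BC} recently extended uncoloured triply graded homology to oriented tangles, and they report related work of Higgins which uses a stable limit of $\sl_N$ complexes for rational tangles. That $\sl_N$ homology determines triply graded homology for large $N$ goes back to Rasmussen \cite{Ra}, and to Wedrich \cite{W} for exterior colours.

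Our main external input is the construction by Elias and Hogancamp \cite{EH} of eigenmaps for the full twist on parallel strands labelled $1$. The idea of getting finiteness from a product of cones is theirs, and for one-row Young diagrams polynomial actions on the projectors appear in \cite{H}. Cherednik and Elliot \cite{CE} defined three-variable composite invariants of torus knots using double affine Hecke algebras. We have not found a homology theory for composite colours in the literature. Recurrences in twist families are known in physics as evolution formulas \cite{MMM}.

Unlike \cite{C2}, we need characteristic zero. This and some other limitations are discussed in Section \ref{sec:remarks}.

\section{Background: bimodules, foams and eigenmaps}

\subsection{Notation}\label{sec:notation}

The ground field is $\C$. The letters $a,q,t$ denote upward shifts in three gradings, of which $t$ is cohomological, and $v:=q^{-1}t$. Multiplying an object by a Laurent polynomial with coefficients in $\N$ means taking the corresponding direct sum of shifts. Horizontal composition is written by juxtaposition, and $\simeq$ denotes homotopy equivalence.

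As in \cite{C2}, the parts of a partition are the lengths of its columns, so that $(k)$ corresponds to $\Lambda^k\C^N$. Put $n(\lambda)=\sum_i(i-1)\lambda_i$ and
$$\theta_\lambda:=\prod_i v^{(2i-1)\lambda_i}\,q^{\lambda_i^2}\,a^{-\lambda_i}.$$
Write $\alpha\preceq\lambda$ if $\sum_{i\ge j}\alpha_i\le\sum_{i\ge j}\lambda_i$ for all $j\ge1$. When $|\alpha|=|\lambda|$ this says that $\alpha$ dominates $\lambda$. For a pair of partitions $(\lambda,\mu)$ define the finite set
$$\Lambda(\lambda,\mu):=\{(\alpha,\beta):\ \alpha\preceq\lambda,\ \beta\preceq\mu,\ |\lambda|-|\alpha|=|\mu|-|\beta|\}$$
and, for its elements, the monomials $u_{\alpha,\beta}:=\theta_\alpha\theta_\beta/\theta_\lambda\theta_\mu$. If $(\alpha,\beta)\ne(\lambda,\mu)$ then
\begin{equation}\label{eq:u}
u_{\alpha,\beta}=a^{2i}q^jt^{-2h}\quad\text{with } h>0,\ \ i\ge0,\ \text{ and } j>0 \text{ if } i=0.
\end{equation}
This is because $\sum(2i-1)\alpha_i$ is a positive combination of the tail sums of $\alpha$, while $\sum\alpha_i^2$ increases with the dominance order.

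All links are oriented and framed. We call a link \emph{labelled} if its components carry positive integers and \emph{coloured} if they carry pairs of partitions.

\subsection{Singular Soergel bimodules}\label{sec:bim}

Our references here are \cite{C2,HRW,W}. For a sequence $\uk=(k_1,\dots,k_p)$ in $\N$ with sum $n$, let $R_{\uk}\subset\C[x_1,\dots,x_n]$ be the invariants of $S_{k_1}\times\dots\times S_{k_p}$, where $x_i$ has degree $q^2$. An upward web from $\uk'$ to $\uk$ defines an $(R_{\uk},R_{\uk'})$-bimodule by induction and restriction. It is graded so that splitting $k+l$ and merging again gives $\qbin{k+l}{k}\1$. Let $\sS$ be the 2-category of direct sums of shifts of summands of these bimodules. Each of its Hom categories is Krull--Schmidt, with finitely many indecomposables up to shift. The bimodules are projective on either side, and the reflection of a web is a left and right adjoint of it, up to shift.

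A positive crossing of strands labelled $k$ and $l$ is assigned the Rickard complex
\begin{equation}\label{eq:rickard}
\left[W_0\to vW_1\to\dots\to v^{\min(k,l)}W_{\min(k,l)}\right],
\end{equation}
where $W_j$ is the ladder with two rungs whose uprights are labelled $k+l-j$ and $j$ between the rungs. A negative crossing is assigned the inverse complex, whose terms are $v^{-j}W_j$. In this way a labelled braid $\sigma$ gives a complex $C(\sigma)$.

Let $\kappa$ be the decreasing rearrangement of $\uk$, and let $\T_{\uk}$ be $v^{-2n(\kappa)}$ times the complex of the positive full twist braid on $\uk$. Since $n(\kappa)=\sum_{i<j}\min(k_i,k_j)$, it lies in cohomological degrees $\le0$. Strands slide past vertices, and a full twist on the two thin edges of a vertex can be removed at the cost of $q^{2kl}$ \cite[Section 2]{HRW}. Hence, for any upward web $W$ from $\uk'$ to $\uk$,
\begin{equation}\label{eq:slide}
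\T_{\uk}W\simeq(\theta_{\kappa'}/\theta_\kappa)\,W\T_{\uk'}.
\end{equation}
The monomial here does not involve $a$, and its $t$-degree is $2n(\kappa')-2n(\kappa)$.

If a labelled link $L$ is the closure of a braid $\sigma$ with ends $\uk$, let $H(L)$ be the cohomology of
$$\mathbf{HH}(\sigma):=a^{-n}q^{\sum k_i^2}\bigoplus_j(a^2q^2t^{-1})^j\,HH^j(C(\sigma)),$$
where Hochschild cohomology over $R_{\uk}$ is applied to each term. This is an invariant of $L$ \cite{WW,C2,W}. With this normalization, a positive curl on a component labelled $k$ multiplies it by $\theta_{(k)}$.

A base point on a strand labelled $k$ gives an action of the symmetric polynomials $\C[e_1,\dots,e_k]$. Choose one base point on each component and let $A$ be the tensor product of these rings. Its Hilbert series is $1/\Pi$, where $\Pi$ is the product of $(1-q^2)\cdots(1-q^{2k})$ over the labels $k$ of the components. The space $H(L)$ is finitely generated over $R_{\uk}$, and the actions at two points of a component are homotopic. So $H(L)$ is finitely generated over $A$.

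\subsection{Foams}\label{sec:foams}

For each $N$ we use the non-equivariant $\gl_N$ foams between arbitrarily oriented webs, modulo the relations given by the evaluation formula of \cite{RW}. We adjoin shifts, sums and summands. Whenever $N$ is fixed, $a$ stands for $q^N$. Edges labelled $0$ are erased, and a web with a label larger than $N$ is zero.

Replacing crossings by (\ref{eq:rickard}) and its inverse, and taking state spaces, assigns a complex $C_N(D)$ to any diagram $D$ of a knotted web. Base points act on it by decorations. We need the following standard facts \cite{Wu,QR1,RW,ETW}, for which \cite[Section 2]{Wa} is a convenient exposition.
\begin{itemize}
\item[(F1)] The homotopy type of $C_N(D)$ is unchanged by the second and third Reidemeister moves and by sliding a strand over or under a vertex. A curl of sign $\pm$ on a strand labelled $k$ multiplies it by $\theta_{(k)}^{\pm1}$.
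\item[(F2)] A digon on a strand labelled $l$, with sides $l+b$ along the strand and $b$ against it, can be removed at the cost of a factor $\qbin{N-l}{b}$.
\item[(F3)] Write $\Hom_N$ for graded spaces of foams. The state space of the closure of an upward web $W$ from $\uk$ to $\uk$ is $q^{-\sum k_i(N-k_i)}\Hom_N(\1,W)$. The ring $\Hom_N(\1,\1)$ is the quotient $\bigotimes_iH^*(Gr(k_i,N))$ of $R_{\uk}$.
\end{itemize}
The equivalences in (F1) and (F2) are local, so they are linear over base points lying outside the region concerned.

By \cite{KRW}, the 2-category of bimodules of upward webs is equivalent to that of braid-like foams modulo the relations which hold for all $N$. This gives a 2-functor $\Phi_N$ from $\sS$ to $\gl_N$ foams which preserves webs, decorations and Rickard complexes. We usually omit it from the notation.

The next result underlies the spectral sequences of \cite{Ra,W}; see also \cite{QRS}. We need it at the level of complexes of modules, so we prove it in the Appendix.

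\begin{Proposition}\label{prop:resolution}
For $B:\uk\to\uk$ in $\sS$ there are maps $d_N$ of degree $q^{2N+2}$, natural in $B$, such that the following sequence is exact:
\begin{equation}\label{eq:resolution}
\cdots\xrightarrow{d_N}HH^2(B)\xrightarrow{d_N}HH^1(B)\xrightarrow{d_N}HH^0(B)\xrightarrow{\Phi_N}\Hom_N(\1,B)\to0.
\end{equation}
\end{Proposition}

Thus $\mathbf{HH}(\sigma)$ has a second differential $d_N$, of degree $a^{-2}q^{2N}t$. After setting $a=q^N$, the total complex is quasi-isomorphic to $C_N(\widehat\sigma)$ as a complex of $A$-modules.

\subsection{Eigenmaps}\label{sec:EH}

The 1-morphisms $(1^n)\to(1^n)$ of $\sS$ are the Soergel bimodules for $S_n$. The indecomposable ones fall into two-sided cells indexed by partitions $\nu$ of $n$. We index them so that the web which merges $(1^n)$ into $\uk$ and splits it again lies in the cell $\kappa$. The two-sided ideal generated by any member of the cell $\nu$ (closed under shifts, sums and summands) consists of the bimodules whose summands lie in cells dominating $\nu$.

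\begin{Theorem}[Elias--Hogancamp \cite{EH}]\label{thm:EH}
For each partition $\nu$ of $n$ there is a chain map $\eta_\nu:(\theta_\nu/\theta_{(1^n)})\1\to\T_{(1^n)}$ with the following property. For every $B$ in the cell $\nu$, the complex $\Cone(\eta_\nu)B$ is homotopy equivalent to a bounded complex in cells strictly dominating $\nu$.
\end{Theorem}

These are the $\lambda$-equivalences of \cite[Sections 1.5--1.7]{EH}, where $\lambda$ is the transpose of $\nu$. They are constructed over $\mathbb R$, and we extend scalars.

\section{Full twists}

\subsection{Eigenmaps on labelled strands}

Fix $N$ and a sequence $\uk$ with entries at most $N$, and write $\T=\T_{\uk}$. Let $\kappa=\nu^1,\dots,\nu^b$ be the partitions which dominate $\kappa$ and have no part larger than $N$, in increasing lexicographic order.

\begin{Proposition}\label{prop:eigen}
In the homotopy category of $\gl_N$ foams there are maps $\gamma_j:(\theta_{\nu^j}/\theta_\kappa)\1\to\T$, for $1\le j\le b$, such that
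\begin{enumerate}
\item[(a)] $\Cone(\gamma_b)\cdots\Cone(\gamma_1)\simeq0$;
\item[(b)] $\T^\ell\Cone(\gamma_1)$ is equivalent to a complex in degrees $\le-2\ell$, for all $\ell\ge0$;
\item[(c)] $\T\gamma_j=\gamma_j\T$ for all $j$.
\end{enumerate}
\end{Proposition}

\begin{proof}
We first work in $\sS$. Let $\Sp$ be the web splitting $\uk$ into $(1^n)$ and $\Me$ its reflection, so that $\Me\Sp\cong g\1$ with $g=\prod[k_i]!$. Continue the list $\nu^1,\nu^2,\dots$ lexicographically through all partitions dominating $\kappa$. The new entries are those with a part larger than $N$.

Let $\sI_j$ consist of the Soergel bimodules with summands in the cells $\nu^i$, $i\ge j$. It is an ideal because the lexicographic order refines dominance. Let $\sJ_j$ consist of those $Z:\uk\to\uk$ with $\Sp Z\Me\in\sI_j$. Using $\Me\Sp\cong g\1$ we see that $\sJ_j$ is an ideal containing $\Me\sI_j\Sp$, and $\1\in\sJ_1$. Moreover $Z$ is a summand of a shift of $\Me(\Sp Z\Me)\Sp$. Therefore:
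\begin{itemize}
\item[$(*)$] every indecomposable in $\sJ_j$ is a summand of a shift of a web $WW'$, where $W$ goes from $\nu^i$ to $\uk$ for some $i\ge j$.
\end{itemize}

We claim that $\gamma_j$ can be chosen so that, for all $Z\in\sJ_j$, the complex $\Cone(\gamma_j)Z$ is equivalent to a complex in $\sJ_{j+1}$. Put $u=\theta_{\nu^j}/\theta_\kappa$ and let $\sQ$ be the bounded homotopy category of the additive quotient $\sJ_j/\sJ_{j+1}$. It is Krull--Schmidt. Let $Z$ be an indecomposable of $\sJ_j$ which is not in $\sJ_{j+1}$.

By (\ref{eq:slide}), the map $\Me\eta_{\nu^j}\Sp$ is, up to an overall shift, a map $\xi:gu\1\to g\T$. The sum $g\Cone(\xi)Z$ is a shift of $\Me\Cone(\eta_{\nu^j})(\Sp Z\Me)\Sp$, which is zero in $\sQ$ by Theorem \ref{thm:EH}. So $\xi Z:guZ\to g\T Z$ is invertible in $\sQ$, and unique decomposition gives $\T Z\cong uZ$ there. The endomorphism ring of $Z$ is local, so some matrix entry of $\xi Z$ is invertible. This entry connects summands with the same shift, since $Z$ is not isomorphic to a nontrivial shift of itself.

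It follows that the maps $\gamma:u\1\to\T$ for which $\gamma Z$ is not invertible in $\sQ$ form a proper linear subspace. Up to shift there are finitely many $Z$, so we can choose $\gamma_j$ outside all these subspaces. Then $\Cone(\gamma_j)Z$ vanishes in $\sQ$. A minimal complex remains minimal in the quotient, so the minimal complex of $\Cone(\gamma_j)Z$ has all its terms in $\sJ_{j+1}$. This proves the claim.

By induction, the product in (a) is equivalent to a complex in $\sJ_{b+1}$. The functor $\Phi_N$ kills this ideal by $(*)$, which proves (a).

The minimal complex of $\Cone(\gamma_1)$ lies in degrees $\le0$ and has terms in $\sJ_2$. If $W$ starts at $\nu=\nu^i$ with $i\ge2$, then $n(\nu)<n(\kappa)$, so
$$\T^\ell WW'\simeq(\theta_\nu/\theta_\kappa)^\ell\,W\T_\nu^\ell W'$$
lies in degrees $\le-2\ell$. Together with $(*)$ this proves (b).

For (c) we work with foams and suppress shifts, all of which are even in $t$. Webs from $\uk$ to $\uk$ form a pivotal category, because bending a foam to the left or to the right gives isotopic foams. The same then holds for bounded complexes. Let $\G$ be the dual of $\T$, with evaluation maps $\epsilon:\G\T\to\1$ and $\epsilon':\T\G\to\1$. These are isomorphisms because $\T$ is invertible. For $\gamma=\gamma_j$ the two mates agree:
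$$\gamma^*:=\epsilon\circ\G\gamma=\epsilon'\circ\gamma\G.$$
By (F3), the degree zero endomorphisms of $\1$, and hence of $\T$, are scalars. So $\T\epsilon=\zeta\,\epsilon'\T$ for some $\zeta\in\C^\times$. Computing $\T\gamma^*\T$ in two ways gives
\begin{align*}
\T\gamma^*\T&=\zeta\,(\epsilon'\T\T)\circ(\T\G\gamma\T)=\zeta\,(\gamma\T)\circ(\epsilon'\T),\\
\T\gamma^*\T&=\zeta^{-1}(\T\T\epsilon)\circ(\T\gamma\G\T)=(\T\gamma)\circ(\epsilon'\T).
\end{align*}
Thus $\T\gamma_j=\zeta\,\gamma_j\T$ for every $j$.

Suppose that $\zeta\ne1$. Since $\gamma_j\gamma_j=(\T\gamma_j)\circ\gamma_j=(\gamma_j\T)\circ\gamma_j$, we get $\gamma_j\gamma_j=0$. If $\Cone(\gamma_j)X\simeq0$, then $\gamma_j\gamma_jX$ is both invertible and zero, so $X\simeq0$. Applying this $b$ times to (a) gives $\1\simeq0$, contradicting (F3). Hence $\zeta=1$.
\end{proof}

\subsection{Reversing strands}\label{sec:reverse}

Let $L_0$ be a labelled link, and fix $m$ disjoint oriented discs transverse to it. Let $\lambda^i$ and $\mu^i$ be the partitions formed by the labels of the strands which cross the $i$th disc positively and negatively. For $\ell\in\N^m$ let $L_\ell$ be obtained by inserting $\ell_i$ positive full twists at the $i$th disc. A full twist is drawn as the parallel of a positive curl, which also specifies the framing. Put
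$$\theta^\ell:=\prod_i(\theta_{\lambda^i}\theta_{\mu^i})^{\ell_i}.$$

Choose a diagram $D_0$ of $L_0$ in which each disc appears as a box crossed by parallel vertical strands. We arrange that $D_0$ lies in a round disc, and that each component meets the boundary circle in one arc, which runs anticlockwise and contains the base point. This can be done by pulling a finger of each component outwards. Inserting the twists gives diagrams $D_\ell$. Let $c$ be the sum, over the positive crossings of $D_0$, of the smaller of the two labels.

Suppose that $N\ge\lambda^i_1+\mu^i_1$ for all $i$. Inside each box, replace every downward strand labelled $l$ by an upward edge labelled $N-l$. Join the top of this edge to its bottom by an \emph{auxiliary} edge labelled $N$. The auxiliary edge leaves to the right, passes over the edges of $D_0$ just above the box, runs down the right side of the box, and returns over the same edges just below it. The auxiliary edges are nested and do not cross each other.

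Every box now has upward strands only. Inserting complexes of webs $X_1,\dots,X_m$ into the boxes gives a complex of $A$-modules $G_N(X_1,\dots,X_m)$, and $G_N$ preserves homotopies and cones in each variable. By (\ref{eq:rickard}), a crossing of sign $\pm$ between strands labelled $N$ and $k$ is $v^{\pm k}$ times a single web, the same for both signs. The auxiliary crossings come in pairs of opposite sign. So if $X_i$ lies in degrees $\le h_i$, then
\begin{equation}\label{eq:bound}
G_N(X_1,\dots,X_m)\ \text{ lies in degrees }\le c+\textstyle\sum_ih_i.
\end{equation}

Consider one box, and suppose that $\lambda$ has $p$ parts and $\mu$ has $r$ parts. Its new labels have decreasing rearrangement
$$\kappa=(N-\mu_r,\dots,N-\mu_1,\lambda_1,\dots,\lambda_p).$$
A partition dominating $\kappa$ with no part larger than $N$ can be written as
\begin{equation}\label{eq:nu}
\nu=(N-\beta_r,\dots,N-\beta_1,\alpha_1,\dots,\alpha_p).
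\end{equation}
Dominance says exactly that $(\alpha,\beta)\in\Lambda(\lambda,\mu)$. For $N\ge|\lambda|+|\mu|$ this is a bijection onto $\Lambda(\lambda,\mu)$, and the order it induces on $\Lambda(\lambda,\mu)$ is independent of $N$. At $a=q^N$ we have $\theta_\nu=\prod_iv^{(2i-1)\nu_i}q^{-\nu_i(N-\nu_i)}$, and substituting (\ref{eq:nu}) gives
\begin{equation}\label{eq:theta}
\theta_\nu=v^{2r(|\lambda|-|\mu|)+r^2N}\,\theta_\alpha\theta_\beta.
\end{equation}
In particular $\theta_\nu/\theta_\kappa$ is the value at $a=q^N$ of $u_{\alpha,\beta}$.

\begin{Lemma}\label{lem:reverse}
As complexes of $A$-modules, $G_N(\T^{\ell_1},\dots,\T^{\ell_m})\simeq\theta^{-\ell}C_N(D_\ell)$.
\end{Lemma}

\begin{proof}
All moves below take place near one box, so we may assume $m=1$. The parallel of a curl is the full twist braid with one curl on each strand. By (F1), on the upward strands in the box its complex is $\theta_\kappa\T$. Put $\ell$ such curls in the box, and slide the lower vertex of each new edge through them until it is just below the upper vertex. We obtain $D_\ell$ with $r$ short pieces relabelled, and with the two ends of each short piece joined by a long auxiliary edge.

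Let $w$ be the sum, over the crossings which involve an auxiliary edge, of the sign times the label of the other strand. The crossings outside the box cancel. In one curl each ordered pair of strands crosses once, with sign the product of their orientations. Hence
$$w=\ell\left(2r(|\lambda|-|\mu|)+r^2N\right).$$
The complex $v^{-w}C_N$ is unchanged when we switch a crossing involving an auxiliary edge. By (F1) it is also unchanged when we move an auxiliary edge across the rest of the diagram, or add a curl to it, since $\theta_{(N)}=v^N$. So we may shrink each auxiliary edge to a short arc without crossings. It then forms a digon, whose factor in (F2) is $\qbin{N-l}{N-l}=1$. Thus $\theta_\kappa^\ell\,G_N(\T^\ell)\simeq v^wC_N(D_\ell)$, and we conclude by (\ref{eq:theta}).
\end{proof}

\subsection{Letting $N$ tend to infinity}

Let $f_1,f_2,\dots$ be the finitely many elementary generators of $A$. For $\rho\ge1$ let $K_\rho$ be the Koszul complex over $A$ of $f_1^\rho,f_2^\rho,\dots$, placed in cohomological degrees $\le0$ with $A$ in degree $0$. Consider the sets
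$$\{(\rho,N):\rho\ge\rho_0,\ N\ge\varphi(\rho)\}\subset\N^2,$$
where $\rho_0$ is any integer and $\varphi$ is any function. They are nonempty and closed under finite intersections, so they lie in some ultrafilter $\sU$.

Write $\prod_\sU$ for the ultraproduct, that is, the product modulo the families which vanish on a member of $\sU$. This is an exact functor to vector spaces over the field $\K:=\prod_\sU\C$, and $\prod_\sU V=\K\otimes V$ if $V$ is finite-dimensional. For a sequence $C=(C_N)_{N\gg0}$ of complexes of graded $A$-modules define
$$\bH^{i,j,h}(C):=\prod\nolimits_\sU H^h(C_N\otimes_AK_\rho)_{iN+j},$$
where the subscript is the $q$-degree. We place this space in degree $a^iq^jt^h$. The direct sum $\bH(C)$ is a triply graded module over $\K\otimes A$. The functor $\bH$ takes sequences of cones to long exact sequences, and it takes the sequence of shifts $q^{iN+j}t^h$ to the shift $a^iq^jt^h$. If every $C_N$ lies in cohomological degrees $\le h$, then so does $\bH(C)$.

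\begin{Proposition}\label{prop:limit}
For each $\ell$ we have $\bH\big((C_N(D_\ell))_N\big)\cong\K\otimes H(L_\ell)$, and this is a finitely generated module over $\K\otimes A$.
\end{Proposition}

\begin{proof}
Apply Alexander's argument to turn $D_\ell$ into a closed braid $\widehat\sigma$ around the centre of the round disc. It replaces clockwise segments by the other two sides of triangles containing the centre. By convexity these triangles can be kept in the interior of the disc, so no strand passes a base point. Curls affect $C_N$ and $H$ by the same monomial. By (F1) we may therefore assume that $D_\ell=\widehat\sigma$.

Let $E_\rho$ be the cohomology of $\mathbf{HH}(\sigma)\otimes_AK_\rho$, formed without $d_N$. It is finitely generated over $A$ because $H(L_\ell)$ is, and it is killed by every $f_i^\rho$. So it is finite-dimensional.

By Proposition \ref{prop:resolution}, the finite filtration by $a$-degree gives a spectral sequence from $E_\rho|_{a=q^N}$ to the cohomology of $C_N(D_\ell)\otimes_AK_\rho$. Fix $i$, $j$ and $\rho$. Once $N$ is large, only the part of $E_\rho$ of $a$-degree $i$ contributes to $q$-degree $iN+j$. Hence there is a canonical isomorphism
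$$H^h(C_N(D_\ell)\otimes_AK_\rho)_{iN+j}\cong E_\rho^{i,j,h}.$$
Next, $\mathbf{HH}(\sigma)$ is bounded below in $q$, and $K_\rho/A$ lies in $q$-degrees $\ge2\rho$. So for fixed $j$ and large $\rho$ the natural map $H(L_\ell)^{i,j,h}\to E_\rho^{i,j,h}$ is an isomorphism.

Both identifications hold on a member of $\sU$. They commute with multiplication by a given homogeneous element of $A$, again on a member of $\sU$. The result follows.
\end{proof}

\section{Link invariants}

Let $L$ be a link with $m$ components, coloured by $(\lambda^1,\mu^1),\dots,(\lambda^m,\mu^m)$. Replace the $i$th component by parallel copies along its framing. These are one copy labelled by each part of $\lambda^i$, with the original orientation, and one copy labelled by each part of $\mu^i$, with the opposite orientation. Call the resulting labelled link $L_0$ and take one meridian disc for each component of $L$. Section \ref{sec:reverse} then provides links $L_\ell$ and a constant $c$. Let $A$ and $\Pi$ be those of $L_0$, and write $u^i_{\alpha,\beta}$ for the monomials attached to $\Lambda_i:=\Lambda(\lambda^i,\mu^i)$.

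\begin{Theorem}\label{thm:main}
Let $L$ be a link coloured by arbitrary pairs of partitions.
\begin{enumerate}
\item[(a)] Up to isomorphism, the part of $\theta^{-\ell}H(L_\ell)$ in cohomological degree $h$ is independent of $\ell$ once $2\ell_i\ge c+2-h$ for all $i$. These stable parts form a triply graded link invariant $\sH(L)$.
\item[(b)] If every $\mu^i$ is empty then $\sH(L)$ is, up to regrading, the invariant of \cite[Theorem 4.1]{C2}.
\item[(c)] The space $\K\otimes\sH(L)$ is a finitely generated graded module over a polynomial ring over $\K\otimes A$, with one generator of degree $u^i_{\alpha,\beta}$ for each $i$ and each $(\alpha,\beta)\in\Lambda_i\setminus\{(\lambda^i,\mu^i)\}$. It is finite-dimensional in each $(a,q)$-degree, and its Poincar\'e series is
$$\sP_L(a,q,t)=\frac{g_L(a,q,t)}{\Pi\cdot\prod_i\prod_{(\alpha,\beta)\in\Lambda_i\setminus\{(\lambda^i,\mu^i)\}}(1-u^i_{\alpha,\beta})}$$
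for some $g_L\in\Z[a^{\pm1},q^{\pm1},t^{\pm1}]$.
\end{enumerate}
\end{Theorem}

\begin{Remark}
Increasing the framing of the $i$th component by one replaces $\ell_i$ by $\ell_i+1$, so it multiplies $\sH(L)$ by $\theta_{\lambda^i}\theta_{\mu^i}$. Using zero framings gives an invariant of unframed links with no ambiguity in the gradings. Reversing a component while exchanging $\lambda^i$ and $\mu^i$ does not change $L_\ell$, so it does not change $\sH(L)$.
\end{Remark}

We deduce Theorem \ref{thm:main} from the following result, in which $L_0$ and the discs are arbitrary, as in Section \ref{sec:reverse}. The grading by $\ell$ is recorded by variables $z_1,\dots,z_m$, and $\sP_\ell$ is the Poincar\'e series of $\theta^{-\ell}H(L_\ell)$.

\begin{Theorem}\label{thm:twist}
The space
$$M:=\bigoplus_{\ell\in\N^m}M_\ell,\qquad M_\ell:=\K\otimes\theta^{-\ell}H(L_\ell),$$
is a finitely generated graded module over a polynomial ring over $\K\otimes A$, with one generator $\gamma^i_{\alpha,\beta}$ of degree $z_iu^i_{\alpha,\beta}$ for each $i$ and each $(\alpha,\beta)\in\Lambda_i$. The generator $\iota_i:=\gamma^i_{\lambda^i,\mu^i}$ maps $M_\ell$ isomorphically onto the next summand in all cohomological degrees $\ge c+2-2\ell_i$. In particular,
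\begin{equation}\label{eq:series}
\sum_{\ell\in\N^m}\sP_\ell\,z^\ell=\frac{f}{\Pi\cdot\prod_i\prod_{(\alpha,\beta)\in\Lambda_i}(1-z_iu^i_{\alpha,\beta})}
\end{equation}
for some $f\in\Z[a^{\pm1},q^{\pm1},t^{\pm1}][z_1,\dots,z_m]$.
\end{Theorem}

\begin{proof}
Write $\bH(X_1,\dots,X_m)$ for $\bH$ of the sequence $G_N(X_1,\dots,X_m)$, where each $X_i$ is now a sequence of complexes indexed by $N$. By Lemma \ref{lem:reverse} and Proposition \ref{prop:limit},
$$M_\ell\cong\bH(\T^{\ell_1},\dots,\T^{\ell_m}),$$
and this is finitely generated over $\K\otimes A$.

For each box and each large $N$, choose maps as in Proposition \ref{prop:eigen}. By (\ref{eq:nu}) and (\ref{eq:theta}), those in the $i$th box are indexed by $\Lambda_i$ and have degrees $u^i_{\alpha,\beta}|_{a=q^N}$. Let $\gamma^i_{\alpha,\beta}$ act through the maps $\gamma\T^{\ell_i}:\T^{\ell_i}\to\T^{\ell_i+1}$, where $\gamma$ is the map indexed by $(\alpha,\beta)$. These operators are $A$-linear. Operators in different boxes commute because they have even cohomological degree. Operators in the same box commute by Proposition \ref{prop:eigen}(c), since
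$$\gamma\gamma'=(\gamma\T)\circ\gamma'=(\T\gamma)\circ\gamma'=\gamma'\gamma.$$

The complex $\T^{\ell_i}\Cone(\gamma_1)$ is the cone of the map inducing $\iota_i$. By Proposition \ref{prop:eigen}(b) and (\ref{eq:bound}), its image under $\bH$ vanishes above degree $c-2\ell_i$. The assertion about $\iota_i$ follows from the long exact sequence.

Let $S_i$ be the polynomial ring over $\K\otimes A$ on the generators of the first $i$ boxes. We show by induction on $i$ that, for fixed $\ell_{i+1},\dots,\ell_m$, the sum of the $M_\ell$ over $\ell_1,\dots,\ell_i$ is finitely generated over $S_i$. We have already seen the case $i=0$.

For the inductive step let $\gamma_1,\dots,\gamma_b$ be the maps in the $i$th box. Put $X_0=\1$ and $X_j=\Cone(\gamma_j)X_{j-1}$. Define $S_i$-modules $Y^j=\bigoplus_{s\ge0}Y^j_s$ by
$$Y^j_s:=\bigoplus_{\ell_1,\dots,\ell_{i-1}}\bH(\T^{\ell_1},\dots,\T^{\ell_{i-1}},\T^sX_j,\T^{\ell_{i+1}},\dots,\T^{\ell_m}),$$
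where the generators act by inserting a factor $\T$ on the far left, as before. By Proposition \ref{prop:eigen}(c), the cone of $\gamma_j\T^sX_{j-1}$ is $\T^sX_j$. Suppressing shifts, we obtain long exact sequences
$$\cdots\to Y^{j-1}_s\xrightarrow{\gamma_j}Y^{j-1}_{s+1}\to Y^j_s\to\cdots,$$
whose maps commute with the action of $S_i$. Each $Y^0_s$ is finitely generated over $S_{i-1}$ by the inductive hypothesis. By induction on $j$, so is each $Y^j_s$.

Now $Y^b=0$ by Proposition \ref{prop:eigen}(a). Suppose that $Y^j$ is finitely generated over the Noetherian ring $S_i$. The part of $Y^{j-1}/\gamma_jY^{j-1}$ with $s\ge1$ embeds in $Y^j$, and the part with $s=0$ is finitely generated over $S_{i-1}$. So this quotient is finitely generated. Lifts of its homogeneous generators generate $Y^{j-1}$, by induction on $s$. Descending to $j=0$ completes the inductive step.

Finally, (\ref{eq:series}) is read off from a finite graded free resolution of $M$.
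\end{proof}

\begin{Remark}
For one disc, (\ref{eq:series}) says that for large $\ell$ the Poincar\'e series of $H(L_\ell)$ satisfy the linear recurrence with characteristic polynomial $\prod_{(\alpha,\beta)\in\Lambda(\lambda,\mu)}(X-\theta_\alpha\theta_\beta)$. This applies in particular to the uncoloured homology of \cite{KR}.
\end{Remark}

\begin{proof}[Proof of Theorem \ref{thm:main}]
The stabilization in (a) follows from the assertion about $\iota_i$ in Theorem \ref{thm:twist}, since extending scalars does not change dimensions. The labelled link $L_\ell$ depends only on $\ell$ and on the isotopy class of $L$. So $H(L_\ell)$ is an invariant of $L$, and hence so is $\sH(L)$.

For (b), present $L$ as a closed braid. The construction of \cite{C2} inserts the projector $\lim_\ell\T^\ell$ on the cable of each strand and applies Hochschild homology. In any bounded range of cohomological degrees the projector may be replaced by $\T^\ell$ with $\ell$ large \cite{C1}. The resulting braid closes to a link $L_{\ell'}$ with every $\ell'_i$ large. Hochschild homology and cohomology over a polynomial ring agree up to regrading, which proves (b).

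For (c), note that
$$\K\otimes\sH(L)\cong\varinjlim_\ell M_\ell=M/(\iota_1-1,\dots,\iota_m-1)M,$$
where the limit is taken along the $\iota_i$. By Theorem \ref{thm:twist} this is finitely generated over the remaining generators. By (\ref{eq:u}), each of these, and each generator of $A$, has either positive $a$-degree, or $a$-degree zero and positive $q$-degree. So only finitely many monomials have a given $(a,q)$-degree. A finite graded free resolution gives the formula for $\sP_L$.
\end{proof}

\section{K-theory}

We normalize the framed HOMFLY polynomial by the skein relation $P(L_+)-P(L_-)=(q-q^{-1})P(L_{\mathrm{sm}})$, where $L_{\mathrm{sm}}$ is the oriented smoothing. A positive curl contributes $-a^{-1}$ and the unknot has value $(a-a^{-1})/(q-q^{-1})$.

For $N\ge\lambda_1+\mu_1$ let $V_{\lambda,\mu}$ be the irreducible representation of $\gl_N$ with highest weight
$$(\lambda'_1,\lambda'_2,\dots,0,\dots,-\mu'_2,-\mu'_1),$$
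where the prime denotes the transpose. The composite invariant $P_L(a,q)$ of a coloured link is the HOMFLY polynomial of its satellite with the corresponding basis elements of \cite{HM}; see also \cite[Section 1]{CE}. It is a rational function, determined by the following property. For large odd $N$, its value at $a=q^N$ is the Reshetikhin--Turaev invariant with colours $V_{\lambda^i,\mu^i}$ and quantum parameter $-q^{-1}$. For a labelled link, $P$ is the Euler characteristic of $H$ \cite{WW,C2}.

\begin{Proposition}\label{prop:euler}
For every coloured link, $\sP_L(a,q,-1)=P_L(a,q)$ in $\Q((q))((a))$.
\end{Proposition}

\begin{proof}
Multiply (\ref{eq:series}) by $\prod_i(1-z_i)$. By (\ref{eq:u}), the coefficient of any $a^iq^j$ on the right is then a polynomial in the $z_i$ and $t^{\pm1}$. So the coefficient of $a^iq^j$ in $\sP_\ell$ is a Laurent polynomial in $t$ which is independent of $\ell$ once all entries of $\ell$ are large. It must be the coefficient in $\sP_L$. Setting $t=-1$ from now on, we find that $\sP_L(a,q,-1)$ is the coefficientwise limit of $\theta^{-\ell}P_{L_\ell}$.

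Let $V=\C^N$. With the notation of Section \ref{sec:reverse},
$$\bigotimes_i\Lambda^{\lambda_i}V\otimes\bigotimes_j(\Lambda^{\mu_j}V)^*\cong(\det V)^{-r}\otimes\bigotimes_i\Lambda^{\kappa_i}V.$$
By the Pieri rule and (\ref{eq:nu}), this is a sum of modules $V_{\alpha,\beta}$ with $(\alpha,\beta)\in\Lambda(\lambda,\mu)$, in which $V_{\lambda,\mu}$ occurs once. The multiplicities are independent of $N$ for large $N$ \cite{Ko}. For odd $N$ the ribbon twist acts on $V_{\alpha,\beta}$ by $\theta_\alpha\theta_\beta$. Therefore
$$\theta^{-\ell}P_{L_\ell}=\sum_{L'}m_{L'}\,P_{L'}\prod_i(u^i_{\alpha^i,\beta^i})^{\ell_i},$$
where $L'$ runs over the recolourings of $L$ by pairs $(\alpha^i,\beta^i)\in\Lambda_i$, the $m_{L'}$ are integers, and $m_L=1$. This holds at $a=q^N$ for all large odd $N$, so it is an identity of rational functions. By (\ref{eq:u}), every term other than $P_L$ tends to zero coefficientwise.
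\end{proof}

\section{Some differentials}

Fix $N$ with $N\ge\lambda^i_1+\mu^i_1$ for all $i$. By Proposition \ref{prop:eigen}(b), Lemma \ref{lem:reverse} and (\ref{eq:bound}), the cohomology of $\theta^{-\ell}C_N(D_\ell)$ stabilizes in each cohomological degree. Denote its stable value by $\sH_N(L)$.

Up to a shift, this is the $\sl_N$ homology with colours $V_{\lambda^i,\mu^i}$ defined in \cite{C1}, in the foam form of \cite{QR1}. Indeed, insert a digon with sides $N$ and $N-l$ on each reversed strand, and slide one of its vertices all the way around. As in Lemma \ref{lem:reverse}, this changes the cable into the parallel cable with labels $\kappa$, into which \cite{C1} inserts an infinite twist.

\begin{Theorem}\label{thm:ss}
There is a spectral sequence with first page $\sH(L)$, whose $s$th differential has degree $a^{-2s}q^{2sN}t$, and which converges to $\sH_N(L)$ after setting $a=q^N$.
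\end{Theorem}

\begin{proof}
For each $\ell$, Proposition \ref{prop:resolution} gives such a spectral sequence from $\theta^{-\ell}H(L_\ell)$ to the cohomology of $\theta^{-\ell}C_N(D_\ell)$. In each cohomological degree, its first page and its limit are independent of $\ell$ for large $\ell$. The first page is finite-dimensional in each tridegree, so the ranks of the differentials there are bounded independently of $\ell$.

By a diagonal argument there is a sequence of values of $\ell$, with all entries tending to infinity, along which the rank of each differential in each tridegree is eventually constant. A spectral sequence of vector spaces is specified, up to isomorphism, by its first page and these ranks. The eventual ranks therefore define a spectral sequence starting at $\sH(L)$.

In a given cohomological degree, $\sH(L)$ occupies finitely many $a$-degrees, by Theorem \ref{thm:main}(a). So only finitely many differentials affect that degree, and the limit is $\sH_N(L)$.
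\end{proof}

\section{An example}\label{sec:example}

Let $L$ be the zero-framed unknot coloured by $((1),(1))$, which corresponds to the adjoint representation. Here $\Lambda((1),(1))$ has one other element, $(\emptyset,\emptyset)$, and $u_{\emptyset,\emptyset}=a^2t^{-2}$. The link $L_\ell$ is a two-strand torus link with antiparallel strands.

Let $U$ be the cup-cap tangle, with dots $x$ and $y$ on its two arcs. By \cite{Kr} (see also \cite{Lo}), $\theta^{-\ell}$ times the $\gl_N$ complex of the twists is equivalent to
$$\cdots\to q^{3N+1}U\xrightarrow{x-y}q^{3N-1}U\xrightarrow{\frac{x^N-y^N}{x-y}}q^{N+1}U\xrightarrow{x-y}q^{N-1}U\to\1,$$
with $2\ell$ copies of $U$ and with $\1$ in degree zero. Close the two strands on opposite sides. Then $\1$ becomes two circles, each carrying one base point, and $U$ becomes one circle carrying both. The maps between copies of $U$ become alternately $0$ and $Nx^{N-1}$.

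Applying $\bH$ to one circle gives the homology of the unknot labelled $1$, with Poincar\'e series
$$O=a^{-1}q\,\frac{1+a^2t^{-1}}{1-q^2}.$$
The map $x^{N-1}$ induces zero under $\bH$, since it is null-homotopic on $K_\rho$ for $N>\rho$. The last map also induces zero, because its source is a torsion module over $\K\otimes A$ and its target is free. Summing the contributions and letting $\ell\to\infty$, we get
\begin{align*}
\sP_L&=O^2+O\cdot\frac{aq^{-1}t^{-1}+aqt^{-2}}{1-a^2t^{-2}}\\
&=a^{-2}q^2\,\frac{(1+a^2t^{-1})(1+a^2q^{-2}t^{-1})(1-a^2q^2t^{-2})}{(1-q^2)^2(1-a^2t^{-2})}.
\end{align*}
The denominator is exactly the one in Theorem \ref{thm:main}(c), and the homology occupies infinitely many $a$-degrees. At $t=-1$ and $a=q^N$ the series becomes $[N-1][N+1]$, the quantum dimension of the adjoint representation.

\section{Some remarks}\label{sec:remarks}

\subsection{Choices}
The graded vector space $\sH(L)$, and hence the Laurent polynomial $g_L$, does not depend on the ultrafilter or on the eigenmaps. The module structure in Theorem \ref{thm:main}(c) and the higher pages in Theorem \ref{thm:ss} were constructed using choices. We have not shown that they are link invariants.

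\subsection{The ground field}
The spaces $H(L_\ell)$ are defined over $\Q$, so the statements about their dimensions hold over any field of characteristic zero. We have not proved them in positive characteristic. The versions of Theorem \ref{thm:EH} and of the equivalence in \cite{KRW} that we use assume characteristic zero.

\subsection{Unknots}
For the colour $((1,1),\emptyset)$ the only nontrivial monomial is $u_{(2),\emptyset}=q^4t^{-2}$. This matches the denominator computed in \cite[Section 7.2]{C2}, where the shifts go in the opposite direction. That example also shows that our denominator need not be the smallest possible, since only one factor $1-q^2$ appears there. The product in Section \ref{sec:example} suggests that every coloured unknot has a Poincar\'e series of product form. We leave this open.

\appendix
\section{Hochschild cohomology and foams}

We prove Proposition \ref{prop:resolution}. The reduction to circles in the last step is the annular evaluation algorithm of Queffelec and Rose \cite{QR2}.

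Let $p=\sum_ix_i^{N+1}$. Since $p$ is fully symmetric, $\omega:=p\otimes1-1\otimes p$ annihilates every bimodule in $\sS$. Let $X$ and $Y$ be two such bimodules with the same source and target. Choose a graded projective bimodule resolution $P\to X$ and a null-homotopy $h$ of multiplication by $\omega$ on $P$. Define
$$d_N:\Ext^j(X,Y)\to\Ext^{j-1}(X,Y),\qquad[f]\mapsto[f\circ h].$$
This makes sense because $\omega$ annihilates $Y$. Since negative Ext groups vanish, $d_N$ is independent of the choices, is natural in $X$ and $Y$, and squares to zero.

A bimodule $Z$ in $\sS$ is projective on either side. So $ZP$ is a projective resolution of $ZX$, and $Zh$ is a null-homotopy of $\omega$ on it. Thus $d_N$ commutes with composition by $Z$ on the left, and likewise on the right.

Taking $X=\1$ and $Y=B$ defines the maps in (\ref{eq:resolution}). Call $B$ \emph{good} if (\ref{eq:resolution}) is an exact complex. Shifts, sums and summands of good bimodules are good.

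\begin{Lemma}\label{lem:rotate}
The bimodule $XY$ is good if and only if $YX$ is good.
\end{Lemma}

\begin{proof}
Let $X^\dagger$ be the two-sided adjoint of $X$. Up to shifts, there are isomorphisms
$$\Ext^j(\1,XY)\cong\Ext^j(X^\dagger,Y)\cong\Ext^j(\1,YX).$$
Each of the two outer groups is mapped to the middle one by composing with $X^\dagger$ and applying a counit. So these isomorphisms commute with $d_N$. The 2-functor $\Phi_N$ preserves adjunctions, so for $j=0$ they are compatible with the corresponding isomorphisms for $\Hom_N$.
\end{proof}

\begin{Lemma}\label{lem:circles}
The identity bimodule of any $\uk$ is good.
\end{Lemma}

\begin{proof}
The Koszul resolution of the diagonal identifies $HH^*(R_{\uk})$ with polyvector fields, and $d_N$ with contraction against $dp$, up to sign. For a strand labelled $k$ we have
$$\partial p/\partial e_j=\pm(N+1)h_{N+1-j}\qquad(1\le j\le k),$$
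where $h_i$ is the complete symmetric polynomial. If $k\le N$, these elements form a regular sequence with quotient $H^*(Gr(k,N))$. If $k>N$, one of them is a unit. In both cases the claim follows from (F3).
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:resolution}]
After adding strands labelled $0$, any web is a ladder. So its bimodule is a summand of a shift of a word in the rungs $\E_i$ and $\F_i$ labelled $1$, where $\E_i$ moves one unit from upright $i$ to upright $i+1$ and $\F_i$ moves it back. It suffices to show that every such word from $\uk$ to $\uk$ is good.

We use induction on the length of the word and, for a fixed length, descending induction on $\sum_iik_i$. The latter is bounded because the number of uprights and $\sum_ik_i$ are fixed. The empty word is good by Lemma \ref{lem:circles}.

We have $\E_i\F_j\cong\F_j\E_i$ for $i\ne j$. One of $\E_i\F_i$ and $\F_i\E_i$ is the direct sum of the other and some shifts of $\1$. Since shorter words are good, exchanging adjacent letters $\E_i$ and $\F_j$ does not affect whether a word is good. We may therefore assume that the word is $XY$, where $X$ is a word in the $\F_i$ and $Y$ is a word in the $\E_i$. Here $Y$ is nonempty, since the word is nonempty and returns to $\uk$.

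If $Y$ is zero there is nothing to prove. Otherwise $YX$ is a word of the same length, based at a sequence with a larger value of $\sum_iik_i$. It is good by induction, so $XY$ is good by Lemma \ref{lem:rotate}.
\end{proof}

\end{document}
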